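\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}_{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An Elementary Proof of the Central Limit Theorem\\ under Sublinear Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Peng's central limit theorem with mean and variance uncertainty. It holds in every dimension, needs no ellipticity, and covers all continuous test functions of polynomial growth. The proof is the replacement argument of Lindeberg and Trotter, together with one application of Jensen's inequality. It uses no partial differential equation and no stochastic calculus. The same estimate gives the existence and uniqueness of the limiting $G$-distribution.
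\end{abstract}

\section{Introduction}

The classical central limit theorem (CLT) has a proof that needs little beyond Taylor's formula. It is due to Lindeberg \cite{Lindeberg} and was put in operator form by Trotter \cite{Trotter}. One splits the normal variable into $n$ independent pieces and exchanges them, one at a time, for the given summands. For a smooth test function each exchange costs $O(n^{-3/2})$.

Peng \cite{Peng2007,Peng2008} established a CLT under sublinear expectations, where both the mean and the variance of the summands may be uncertain. Here Lindeberg's argument meets an obstacle: a sublinear expectation can turn a smooth test function into one with corners. Peng restores smoothness by adding a small Gaussian noise and invoking Krylov's interior $C^{1+\alpha/2,2+\alpha}$ estimate for fully nonlinear parabolic equations. He obtains the limit distribution from the theory of viscosity solutions.

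We prove the full theorem \cite[Theorem 5.1]{Peng2008} without these tools. The two quantities to be compared are $P^{n}f(0)$ and $Q^{n}f(0)$, where the operator $P$ adds one summand and $Q$ adds one piece of the limit variable. Let $f$ be Lipschitz and let $K$ be a mollification at scale $\varepsilon$. Then
\begin{equation}
PKf\leq QKf+\delta\leq KQf+\delta,\qquad\delta=O(\varepsilon^{-2}n^{-3/2}),
\label{idea}
\end{equation}
first by Taylor's formula and then by Jensen's inequality. Thus $K$ can be moved through the product, changing each $P$ into a $Q$, and $P^{n}Kf\leq KQ^{n}f+n\delta$. One mollification supplies the smoothness for all $n$ exchanges. The opposite bound follows by symmetry.

Sections 2 and 3 fix the framework and introduce the operators. Section 4 recalls the definition of the $G$-distribution. The theorem is stated and proved in Section 5. In the Appendix we deduce from the same estimate that the $G$-distribution exists and is unique, so that no theorem of \cite{Peng2008} has to be assumed.

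Several other proofs are known. Peng \cite{Peng2010} uses tightness, and Rokhlin \cite{Rokhlin} uses half-relaxed limits for a variant of the theorem. Both identify the limit through the uniqueness theory of viscosity solutions. Song \cite{Song2020,Song2026} obtains rates in the nondegenerate case from Stein's method and the regularity of the $G$-heat equation. Blessing and Kupper \cite{BK} use compactness and a comparison principle for convex semigroups.

The closest work is that of Krylov \cite{Krylov2020}, written for dimension one without mean uncertainty. The idea that mollification preserves one side of a convex equation is his \cite{Krylov1997}, and it is the idea behind the second inequality in (\ref{idea}). That inequality also appears, for semigroups, in \cite[Section 2.1]{BK}. Krylov compares the discrete recursion with a control problem in continuous time. He needs Bellman's principle, H\"older estimates in time for both value functions, mollification in time and space, It\^o's formula, and separate arguments for the two bounds. Huang and Liang \cite{HL} treat the general case by mollifying in time and space and using the comparison principle for the $G$-heat equation; see \cite{BJKL} for a semigroup version. Our simplification is to compare two discrete recursions directly. There is then no equation and no time derivative, and none of the steps just listed is needed. The proof also gives the rate $n^{-1/6}$ for Lipschitz test functions, which is already known from \cite{Krylov2020,HL}.

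\section{Basic settings}

We keep the framework of \cite{Peng2008}. Write $\mathbb{S}(d)$ for the symmetric $d\times d$ matrices, and $C_{l.Lip}(\R^{d})$ for the functions $\varphi$ such that
\[
|\varphi(x)-\varphi(y)|\leq C(1+|x|^{m}+|y|^{m})|x-y|
\]
for some $C$ and $m$. Write $\Lip$ for the functions with Lipschitz constant at most $1$, and put $\|f\|=\sup_{x}|f(x)|$. The random variables form a linear space $\mathcal{H}$ of real functions on a set $\Omega$, with $\varphi(X)\in\mathcal{H}$ whenever $X\in\mathcal{H}^{n}$ and $\varphi\in C_{l.Lip}(\R^{n})$.

\begin{definition}
A map $\E:\mathcal{H}\rightarrow\R$ is a \textbf{sublinear expectation} if it is monotone, preserves constants, and satisfies $\E[U+V]\leq\E[U]+\E[V]$ and $\E[\lambda U]=\lambda\E[U]$ for $\lambda\geq0$.
\end{definition}

In this framework all moments are finite, since $|X|^{k}\in\mathcal{H}$ for every integer $k\geq1$. Monotonicity and sub-additivity give $|\E[U]-\E[V]|\leq\E[|U-V|]$.

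We call $X\in\mathcal{H}^{d}$ \emph{centered} if $\E[X^{j}]=\E[-X^{j}]=0$ for each component $X^{j}$. In that case
\begin{equation}
\E[a+\ip{p}{X}+U]=a+\E[U],\qquad a\in\R,\ p\in\R^{d},\ U\in\mathcal{H}.
\label{center}
\end{equation}
Indeed, sub-additivity gives ``$\leq$''. The same inequality with $(a,p,U)$ replaced by $(-a,-p,a+\ip{p}{X}+U)$ gives ``$\geq$''.

\begin{remark}
\label{extension}
If $Z\in\mathcal{H}^{d}$ and $\varphi$ is merely continuous with polynomial growth, then $\varphi(Z)$ may lie outside $\mathcal{H}$. We then read $\E[\varphi(Z)]$ as the infimum of $\E[\psi(Z)]$ over $\psi\in C_{l.Lip}(\R^{d})$ with $\psi\geq\varphi$. Only the monotonicity of this extension is used, so any other monotone extension would serve equally well.
\end{remark}

\section{Distributions, independence and operators}

\begin{definition}
Two random vectors, possibly on different spaces, are \textbf{identically distributed}, written $Z\overset{d}{=}Z'$, if $\E[\varphi(Z)]=\E'[\varphi(Z')]$ for all $\varphi\in C_{l.Lip}$. A random vector $W$ is \textbf{independent} of $Z$ if
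\[
\E[\varphi(Z,W)]=\E\big[\E[\varphi(z,W)]_{z=Z}\big]\quad\text{for all }\varphi\in C_{l.Lip}.
\]
If also $W\overset{d}{=}Z$, then $W$ is an \textbf{independent copy} of $Z$.
\end{definition}

An independent copy can always be realized on $\Omega\times\Omega$, by taking the iterated expectation above as a definition.

Following Trotter, we attach to $Z\in\mathcal{H}^{d}$ the operator
\[
T_{Z}f(x):=\E[f(x+Z)],\qquad f\in C_{l.Lip}(\R^{d}).
\]
It depends only on the distribution of $Z$. It is monotone and sublinear, and it commutes with translations and with the addition of constants. In particular $\|T_{Z}f-T_{Z}g\|\leq\|f-g\|$. Since
\[
|T_{Z}f(x)-T_{Z}f(y)|\leq\E[|f(x+Z)-f(y+Z)|],
\]
it maps each of $C_{l.Lip}(\R^{d})$ and $\Lip$ into itself. By the definition of independence,
\begin{equation}
T_{Z+W}=T_{Z}T_{W}\quad\text{if $W$ is independent of $Z$.}
\label{product}
\end{equation}

By \emph{the operators of a pair} $(X,Y)\in\mathcal{H}^{d}\times\mathcal{H}^{d}$ we mean $P_{t}:=T_{\sqrt{t}X+tY}$, $t\geq0$. A sequence $\{(X_{i},Y_{i})\}_{i=1}^{\infty}$ is called \emph{i.i.d.} if its terms are identically distributed and each $(X_{i+1},Y_{i+1})$ is independent of $(X_{1},Y_{1},\dots,X_{i},Y_{i})$. Its terms then have the same operators, and (\ref{product}) gives
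\begin{equation}
\E\Big[f\Big(x+\sum_{i=1}^{n}(\sqrt{t}X_{i}+tY_{i})\Big)\Big]=P_{t}^{n}f(x).
\label{power}
\end{equation}

\section{$G$-distributed random variables}

By \emph{the function of a pair} $(X,Y)$ we mean
\[
G(p,A):=\E\big[\ip{p}{Y}+\tfrac{1}{2}\ip{AX}{X}\big],\qquad(p,A)\in\R^{d}\times\mathbb{S}(d).
\]
The following is \cite[Definition 4.5]{Peng2008}.

\begin{definition}
A pair $(\xi,\zeta)$ under a sublinear expectation $\tE$ is \textbf{$G$-distributed} if its function is $G$ and, for an independent copy $(\bar{\xi},\bar{\zeta})$,
\begin{equation}
(\sqrt{s}\,\xi+\sqrt{t}\,\bar{\xi},\ s\zeta+t\bar{\zeta})\overset{d}{=}(\sqrt{s+t}\,\xi,\ (s+t)\zeta),\qquad s,t\geq0.
\label{stable}
\end{equation}
\end{definition}

Taking $s=t=1$ gives $2\tE[\pm\xi^{j}]=\sqrt{2}\,\tE[\pm\xi^{j}]$, so $\xi$ is centered. By (\ref{product}) and (\ref{stable}), the operators $Q_{t}$ of $(\xi,\zeta)$ satisfy $Q_{s}Q_{t}=Q_{s+t}$. Hence, for every $n$,
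\begin{equation}
\tE[f(\xi+\zeta)]=Q_{1}f(0)=Q_{1/n}^{n}f(0).
\label{split}
\end{equation}

The next fact is proved in the Appendix. It shows that the limit in the CLT is well defined, and it is not used in the proof of convergence.

\begin{proposition}
\label{exist}
Let $\{(X_{i},Y_{i})\}_{i=1}^{\infty}$ be i.i.d.\ with $X_{1}$ centered, and let $G$ be the function of $(X_{1},Y_{1})$. Then a $G$-distributed pair exists, and any two such pairs are identically distributed.
\end{proposition}

\section{Central Limit Theorem}

\begin{theorem}[Peng]
\label{CLT}
Let $\{(X_{i},Y_{i})\}_{i=1}^{\infty}$ be an i.i.d.\ sequence of $\R^{d}\times\R^{d}$-valued random vectors in $(\Omega,\mathcal{H},\E)$ with $\E[X_{1}]=\E[-X_{1}]=0$. Let $G$ be the function of $(X_{1},Y_{1})$, let $(\xi,\zeta)$ be $G$-distributed, and put
\[
\bar{S}_{n}:=\sum_{i=1}^{n}\Big(\frac{X_{i}}{\sqrt{n}}+\frac{Y_{i}}{n}\Big).
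\]
Then, for every $\varphi\in C(\R^{d})$ of polynomial growth,
\[
\lim_{n\rightarrow\infty}\E[\varphi(\bar{S}_{n})]=\tE[\varphi(\xi+\zeta)].
\]
\end{theorem}

The main step is the following lemma, in which the two pairs play the same role.

\begin{lemma}
\label{compare}
Let $(X,Y)$ under $\E$ and $(X',Y')$ under $\E'$ be two pairs with the same function $G$, and with $X$ and $X'$ centered. Let $P_{t}$ and $Q_{t}$ be their operators, and put
\[
M:=\E[(1+|X|+|Y|)^{3}]+\E'[(1+|X'|+|Y'|)^{3}].
\]
Then, with a constant $c$ depending only on $d$,
\[
\|P_{1/n}^{n}f-Q_{1/n}^{n}f\|\leq(2+cM)\,n^{-1/6},\qquad f\in\Lip,\ n\geq1.
\]
\end{lemma}

\begin{proof}
Put $t=1/n$, $P=P_{t}$, $Q=Q_{t}$ and $\varepsilon=n^{-1/6}$. Fix a smooth probability density $\rho$ supported in the unit ball, and set
\[
Kf(x):=\int f(x+\varepsilon z)\rho(z)\,dz.
\]
For $f\in\Lip$ we have $\|Kf-f\|\leq\varepsilon$ and, for $j\geq1$,
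\[
D^{j}Kf(x)=(-\varepsilon)^{-j}\int[f(x+\varepsilon z)-f(x)]D^{j}\rho(z)\,dz.
\]
So $D^{2}Kf$ and $D^{3}Kf$ are bounded in norm by $c\varepsilon^{-2}$, where $c$ depends only on $\rho$.

\emph{Step 1: Taylor's formula.} Let $f\in\Lip$ and $g=Kf$. Fix $x$ and write $p=Dg(x)$, $A=D^{2}g(x)$. Then
\[
g(x+\sqrt{t}X+tY)=g(x)+\sqrt{t}\ip{p}{X}+t\big(\ip{p}{Y}+\tfrac{1}{2}\ip{AX}{X}\big)+r,
\]
where
\begin{align*}
|r|&\leq c\varepsilon^{-2}\big(t^{3/2}|X||Y|+\tfrac{1}{2}t^{2}|Y|^{2}+\tfrac{1}{6}|\sqrt{t}X+tY|^{3}\big)\\
&\leq c\varepsilon^{-2}t^{3/2}(1+|X|+|Y|)^{3}.
\end{align*}
By (\ref{center}), $|Pg(x)-g(x)-tG(p,A)|\leq\E[|r|]$. The corresponding bound holds for $Q$ with the same $G$. Subtracting, we get
\begin{equation}
PKf\leq QKf+\delta,\qquad\delta:=cM\varepsilon^{-2}n^{-3/2}.
\label{taylor}
\end{equation}

\emph{Step 2: Jensen's inequality.} For $f\in\Lip$,
\begin{equation}
QKf\leq KQf.
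\label{jensen}
\end{equation}
Indeed, $Q$ is sublinear and commutes with translations, so $QK'f\leq K'Qf$ for every finite convex combination $K'f=\sum_{j}\lambda_{j}f(\cdot+\varepsilon z_{j})$. Cut the unit ball into finitely many cells of diameter at most $\eta$. Let $z_{j}$ be a point of the $j$-th cell and $\lambda_{j}$ its mass under $\rho$. Then $\|K'h-Kh\|\leq\eta$ for all $h\in\Lip$, and hence $QKf\leq KQf+2\eta$. Now let $\eta\downarrow0$.

\emph{Step 3: iteration.} By (\ref{taylor}) and (\ref{jensen}), $PKf\leq KQf+\delta$ for every $f\in\Lip$. Apply this in turn to $f,Qf,Q^{2}f,\dots$, which all lie in $\Lip$. Since $P$ is monotone and commutes with the addition of constants,
\[
P^{n}Kf\leq P^{n-1}KQf+\delta\leq\cdots\leq KQ^{n}f+n\delta.
\]
Removing $K$ costs at most $\varepsilon$ at each end, so
\[
P^{n}f-Q^{n}f\leq2\varepsilon+n\delta=(2+cM)\,n^{-1/6}.
\]
Exchanging the two pairs gives the opposite bound.
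\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Apply Lemma \ref{compare} to $(X_{1},Y_{1})$ and $(\xi,\zeta)$. By (\ref{power}) and (\ref{split}), for $f\in\Lip$,
\[
\big|\E[f(\bar{S}_{n})]-\tE[f(\xi+\zeta)]\big|=\big|P_{1/n}^{n}f(0)-Q_{1/n}^{n}f(0)\big|\leq(2+cM)\,n^{-1/6}.
\]
The moments of $\bar{S}_{n}$ are bounded in $n$ by Lemma \ref{moments} below. Lemma \ref{growth}, with $Z_{n}=\bar{S}_{n}$ and $Z_{n}'=\xi+\zeta$, therefore extends the convergence to all continuous $\varphi$ of polynomial growth.
\end{proof}

The two remaining lemmas are routine. The second is a form of \cite[Lemma 5.5]{Peng2008}.

\begin{lemma}
\label{moments}
If $\{(X_{i},Y_{i})\}_{i=1}^{\infty}$ is i.i.d.\ and $X_{1}$ is centered, then $\sup_{n}\E[|\bar{S}_{n}|^{k}]<\infty$ for every even $k\geq2$.
\end{lemma}

\begin{proof}
Let $w(x)=1+|x|^{k}$. Then $|Dw|\leq kw$. On the segment from $x$ to $x+z$, the norm of $D^{2}w$ is at most $k^{2}(|x|+|z|)^{k-2}\leq C_{k}w(x)w(z)$. Hence
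\[
w(x+z)\leq w(x)+\ip{Dw(x)}{z}+C_{k}w(x)w(z)|z|^{2}.
\]
Take $z=\sqrt{t}X_{1}+tY_{1}$ with $t\leq1$, so that $|z|\leq\sqrt{t}R$ with $R=|X_{1}|+|Y_{1}|$. By (\ref{center}),
\[
P_{t}w\leq(1+Ct)w,\qquad C:=\E[kR+C_{k}(1+R^{k})R^{2}].
\]
Thus $\E[w(\bar{S}_{n})]=P_{1/n}^{n}w(0)\leq(1+C/n)^{n}\leq e^{C}$.
\end{proof}

\begin{lemma}
\label{growth}
Let $Z_{n}$ under $\E$ and $Z_{n}'$ under $\E'$ be $d$-dimensional random vectors whose moments of each even order are bounded in $n$. If $\E[\varphi(Z_{n})]-\E'[\varphi(Z_{n}')]\rightarrow0$ for all $\varphi\in\Lip$, then the same is true for all continuous $\varphi$ of polynomial growth.
\end{lemma}

\begin{proof}
Choose $w(x)=1+|x|^{k}$, with $k$ even, so that $\varphi/w$ vanishes at infinity. Given $\eta>0$, take a smooth compactly supported $\chi$ with $\|\varphi/w-\chi\|\leq\eta$. Then $f=\chi w$ is a positive multiple of a function in $\Lip$, and $f-\eta w\leq\varphi\leq f+\eta w$. Therefore
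\[
\limsup_{n\rightarrow\infty}\big|\E[\varphi(Z_{n})]-\E'[\varphi(Z_{n}')]\big|\leq\eta\sup_{n}\big(\E[w(Z_{n})]+\E'[w(Z_{n}')]\big).
\]
Let $\eta\downarrow0$.
\end{proof}

\section{Appendix: existence and uniqueness of the $G$-distribution}

We prove Proposition \ref{exist} from the three lemmas of Section 5, none of which involves a $G$-distributed pair. To handle joint distributions, we \emph{lift} a pair $(X,Y)$ to the pair $((X,0),(0,Y))$ of $2d$-dimensional vectors. The operators of the lift are
\[
f\longmapsto\E[f(x+\sqrt{t}X,\,y+tY)],\qquad(x,y)\in\R^{2d}.
\]
Pairs with the same function have lifts with the same function. In this section all operators are those of lifts, and the lemmas are applied in dimension $2d$.

\medskip

\begin{proof}[Proof of uniqueness]
Let $Q_{t}$ and $Q_{t}'$ belong to two $G$-distributed pairs. By (\ref{product}) and (\ref{stable}), $Q_{1}=Q_{1/n}^{n}$, and likewise for $Q'$. Letting $n\rightarrow\infty$ in Lemma \ref{compare} gives $Q_{1}f(0)=Q_{1}'f(0)$ for $f\in\Lip$. Lemma \ref{growth}, applied to constant sequences, extends this to $C_{l.Lip}(\R^{2d})$.
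\end{proof}

\begin{proof}[Proof of existence]
As in \cite{Peng2010}, we build the distribution from the sums themselves. Let $P_{t}$ belong to $(X_{1},Y_{1})$, and consider the pairs
\[
Z_{m}:=\Big(\frac{1}{\sqrt{m}}\sum_{i=1}^{m}X_{i},\ \frac{1}{m}\sum_{i=1}^{m}Y_{i}\Big).
\]
By (\ref{power}), the operators belonging to $Z_{m}$ are $P_{t/m}^{m}$. By Lemma \ref{moments}, the moments of $Z_{m}$ are bounded in $m$. For $q(x,y)=\ip{b}{x}+\ip{p}{y}+\frac{1}{2}\ip{Ax}{x}$, identity (\ref{center}) gives $P_{t}q=q+tG(p,A)$, and so
\begin{equation}
\E[q(Z_{m})]=P_{1/m}^{m}q(0)=G(p,A).
\label{sameG}
\end{equation}
Thus the first member of $Z_{m}$ is centered, and the function of $Z_{m}$ is $G$.

Lemma \ref{compare}, applied to the lifts of $Z_{1}$ and $Z_{m}$, now gives
\begin{equation}
\big|\E[f(Z_{n})]-\E[f(Z_{nm})]\big|\leq Cn^{-1/6},\qquad f\in\Lip,
\label{cauchy}
\end{equation}
with $C$ independent of $m$, $n$ and $f$. Exchanging $m$ and $n$, we see that $\E[f(Z_{n})]$ is a Cauchy sequence. By Lemma \ref{growth}, with $Z_{n}'=Z_{m_{n}}$ for arbitrary $m_{n}\rightarrow\infty$, so is $\E[\varphi(Z_{n})]$ for each $\varphi\in C_{l.Lip}(\R^{2d})$. The limit
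\[
\tE[\varphi]:=\lim_{n\rightarrow\infty}\E[\varphi(Z_{n})]
\]
is a sublinear expectation on $(\R^{2d},C_{l.Lip}(\R^{2d}))$. Let $(\xi,\zeta)$ be the coordinate pair on this space, and let $Q_{t}$ belong to it. By (\ref{sameG}), its function is $G$.

We finally verify (\ref{stable}). Let $f\in\Lip$. Apply (\ref{cauchy}) to the functions $f(x+\sqrt{t}\,\cdot,y+t\,\cdot)$, whose Lipschitz constants are at most $\max(\sqrt{t},t)$, and let $m\rightarrow\infty$. This shows that $\|P_{t/n}^{n}f-Q_{t}f\|\rightarrow0$ for each $t$. If $s=kh$ and $t=lh$ with positive integers $k$, $l$, then as $n\rightarrow\infty$
\[
\|P_{h/n}^{(k+l)n}f-Q_{s}Q_{t}f\|\leq\|P_{h/n}^{ln}f-Q_{t}f\|+\|P_{h/n}^{kn}Q_{t}f-Q_{s}Q_{t}f\|\rightarrow0.
\]
Hence $Q_{s+t}f=Q_{s}Q_{t}f$ for positive rational $s$ and $t$. The identity extends to all $s,t\geq0$ because, for every $f\in\Lip$,
\[
\|Q_{t}f-Q_{t'}f\|\leq|\sqrt{t}-\sqrt{t'}|\,\tE[|\xi|]+|t-t'|\,\tE[|\zeta|].
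\]
Evaluated at the origin, it is (\ref{stable}) for test functions in $\Lip$. Lemma \ref{growth}, applied to constant sequences, gives (\ref{stable}) for all test functions in $C_{l.Lip}(\R^{2d})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJKL} J. Blessing, L. Jiang, M. Kupper and G. Liang, Convergence rates for Chernoff-type approximations of convex monotone semigroups, arXiv:2310.09830.

\bibitem{BK} J. Blessing and M. Kupper, Nonlinear semigroups and limit theorems for convex expectations, arXiv:2210.14096.

\bibitem{HL} S. Huang and G. Liang, A monotone scheme for G-equations with application to the explicit convergence rate of robust central limit theorem, arXiv:1904.07184.

\bibitem{Krylov1997} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations, \emph{Algebra i Analiz} 9 (1997), no.~3, 245--256.

\bibitem{Krylov2020} N. V. Krylov, On Shige Peng's central limit theorem, \emph{Stochastic Process. Appl.} 130 (2020), 1426--1434.

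\bibitem{Lindeberg} J. W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, \emph{Math. Z.} 15 (1922), 211--225.

\bibitem{Peng2007} S. Peng, Law of large numbers and central limit theorem under nonlinear expectations, arXiv:math/0702358.

\bibitem{Peng2008} S. Peng, A new central limit theorem under sublinear expectations, arXiv:0803.2656.

\bibitem{Peng2010} S. Peng, Tightness, weak compactness of nonlinear expectations and application to CLT, arXiv:1006.2541.

\bibitem{Rokhlin} D. B. Rokhlin, Central limit theorem under uncertain linear transformations, arXiv:1505.01084.

\bibitem{Song2020} Y. Song, Normal approximation by Stein's method under sublinear expectations, \emph{Stochastic Process. Appl.} 130 (2020), 2838--2850.

\bibitem{Song2026} Y. Song, A Berry--Esseen bound of order $(1+\log n)/\sqrt{n}$ for Peng's central limit theorem, arXiv:2610.15419.

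\bibitem{Trotter} H. F. Trotter, An elementary proof of the central limit theorem, \emph{Arch. Math.} 10 (1959), 226--234.

\end{thebibliography}

\end{document}
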